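\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\me}{\bar e}
\newcommand{\mb}{\bar b}

\begin{document}
\title{A Short Proof for the Exact Tur\'an Number of $F^-_{4,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $3$-graph $F^-_{4,3}$ consists of the four triples of a four-set $S$ and eleven of the twelve triples that join a vertex of $S$ to a pair from a disjoint three-set. Fang recently proved that, for every $n\ge8$,
\[
\ex(n,F^-_{4,3})=\binom n3-\binom{\lfloor n/2\rfloor}{3}-\binom{\lceil n/2\rceil}{3},
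\]
and that only the balanced complete bipartite $3$-graph attains this value. We give a short, self-contained proof of both assertions. The main point is that a complete five-set forces some set of five or six vertices to meet more non-edges than the induction needs, by a margin linear in $n$. This margin absorbs the exceptional orders five, six and seven, so the proof needs no separate initial cases and no classification on seven vertices.
\end{abstract}

\medskip\noindent\textbf{Keywords:} Tur\'an number; $3$-graph; link multigraph; uniqueness of the extremal configuration.

\section{Introduction}\label{sec:introduction}

A $3$-graph $H$ has a finite vertex set $V(H)$ and a set of triples of vertices, called edges, whose number is $e(H)$. Deleting a vertex set $X$ leaves the $3$-graph $H-X$. We denote the complete $3$-graph on $s$ vertices by $K_s^{(3)}$, and a vertex set is \emph{complete} if all its triples are edges. Given a family $\mathcal F$ of $3$-graphs, $H$ is \emph{$\mathcal F$-free} if none of its subgraphs is isomorphic to a member of $\mathcal F$. The Tur\'an number $\ex(n,\mathcal F)$ is the largest size of such a $3$-graph on $n$ vertices, and the Tur\'an density $\pi(\mathcal F)$ is the limit of $\ex(n,\mathcal F)/\binom n3$. Braces are dropped when $\mathcal F$ has one member.

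The corresponding problem for complete graphs was solved by Tur\'an~\cite{Turan}. Few $3$-graphs have a Tur\'an number that is known for all $n$; the survey~\cite{KeevashSurvey} gives the background.

The $3$-graph $F_{s,t}$ has a complete \emph{core} of $s$ vertices and an \emph{outer set} of $t$ further vertices. Its remaining edges are the triples formed by a core vertex and an outer pair. Label the core of $F_{4,3}$ by $1,2,3,4$ and its outer set by $5,6,7$. Removing the edge $156$ gives $F^-_{4,3}$.

The complete bipartite $3$-graph with parts $A$ and $B$ has as edges all triples of $A\cup B$ that lie in neither part. When the parts have sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ we call it $B_n$. It has $b(n)=\binom n3-\mb(n)$ edges, where
\[
 \mb(n)=\binom{\lfloor n/2\rfloor}{3}+\binom{\lceil n/2\rceil}{3}.
\]

This construction is extremal in several problems. For the Fano plane, de Caen and F\"uredi~\cite{deCaenFuredi} found the density by superimposing the links of a complete four-set. The exact result is due to F\"uredi and Simonovits~\cite{FurediSimonovits} and to Keevash and Sudakov~\cite{KeevashSudakov} for large $n$, and to Bellmann and Reiher~\cite{BellmannReiher} for all $n\ge7$. For $F_{3,3}$ and $n\ge6$, the value $b(n)$ was obtained by Keevash and Mubayi~\cite{KeevashMubayi} and by Goldwasser and Hansen~\cite{GoldwasserHansen}, who also proved uniqueness.

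Since $F^-_{4,3}$ contains $F_{3,3}$, an upper bound for it is a stronger statement. Mubayi and R\"odl~\cite{MubayiRodl} showed that $\pi(F^-_{4,3})=3/4$, and Fang~\cite{Fang} recently obtained the exact result. Our purpose is to give a simpler proof of it.

\begin{theorem}[Fang~\cite{Fang}]\label{thm:main}
For $n\ge8$, every $F^-_{4,3}$-free $3$-graph $H$ on $n$ vertices satisfies $e(H)\le b(n)$. Equality holds if and only if $H\cong B_n$.
\end{theorem}

Put $R_1=F_{4,3}\setminus\{156,257,367\}$ and $R_2=F_{4,3}\setminus\{156,157,367\}$. Frankl, Huang and R\"odl~\cite[Conjecture~4.2]{FranklHuangRodl} conjectured that $\ex(n,\{R_1,R_2\})=b(n)$ for all large even $n$. As Fang observed, the theorem settles this.

\begin{corollary}[Fang~\cite{Fang}]
For $n\ge8$, the unique largest $\{R_1,R_2\}$-free $3$-graph on $n$ vertices is $B_n$.
\end{corollary}

\begin{proof}
Since $F^-_{4,3}$ contains $R_1$, it suffices to check that $B_n$ is $\{R_1,R_2\}$-free. A copy of $R_i$ in $B_n$ would have two core vertices in each part and some outer pair inside one part. This pair would form an edge with only two core vertices, whereas each outer pair of $R_i$ does so with three.
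\end{proof}

\medskip\noindent\textit{Outline of the proof.} We count non-edges. If $H$ is $K_5^{(3)}$-free, deleting complete four-sets gives the bound for every $n$. At equality we find an induced $B_6$ and extend it one vertex at a time. If $H$ contains $K_5^{(3)}$, we delete five or six vertices, leaving $m$, and gain $m-1$ non-edges more than $B_n$ would. When $2\le m\le7$ this gain exceeds $\mb(m)$, so we need to know nothing about the remaining vertices.

The closest earlier arguments are those of Keevash and Mubayi~\cite{KeevashMubayi} and Fang~\cite{Fang}. The four-set deletion, and the passage from a complete five-set to a dense six-set, come from~\cite{KeevashMubayi}. From~\cite{Fang} we take the averaging over four-subsets of a six-set, and the deletion of five- and six-sets, which is used there at orders nine and eleven. Our Lemma~\ref{lem:local} adapts the proof of~\cite[Lemma~2.4]{Fang} to links of arbitrary size. In this form it replaces the other local lemmas of that paper. The new steps are the estimate in Lemma~\ref{lem:seven}, the uniform gain in Lemma~\ref{lem:gain} and the extension argument for uniqueness. No result from the literature is assumed.

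\medskip\noindent\textit{Organisation.} Section~\ref{sec:prelim} contains the notation and three lemmas on links. Section~\ref{sec:proof} treats $3$-graphs without and with a complete five-set, and then deduces the theorem.

\section{Preliminaries and local lemmas}\label{sec:prelim}

From now on $H$ is an $F^-_{4,3}$-free $3$-graph with vertex set $V$ and $n=|V|$. A triple is \emph{missing} if it is not an edge. Let $\me(X)$ count the missing triples inside a set $X\subseteq V$, and put $\me(H)=\me(V)$. We write $X+v$ and $X-v$ for the sets obtained by adding and removing a vertex $v$.

For $v\notin X$, let $M(v,X)$ be the graph on $X$ whose edges are the pairs $xy$ with $vxy$ missing. For a set $U$ disjoint from $X$, let $\omega(X,U)$ count the missing triples with one vertex in $X$ and two in $U$. The number of missing triples that meet $X$ is then
\begin{equation}\label{eq:psi}
 \psi(X)=\me(X)+\sum_{v\in V\setminus X}e(M(v,X))+\omega(X,V\setminus X),
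\end{equation}
and $\me(H)=\psi(X)+\me(H-X)$. Being $F^-_{4,3}$-free means exactly that
\begin{equation}\label{eq:free}
 \omega(S,T)\ge2\quad\text{for every complete four-set $S$ and every three-set $T\subseteq V\setminus S$.}
\end{equation}

Set
\[
 h(m)=\binom{\lfloor m/2\rfloor}{2}+\binom{\lceil m/2\rceil}{2}
     =\frac12\left(\binom m2-\left\lfloor\frac m2\right\rfloor\right).
\]
Adding one vertex to the smaller part of a balanced partition, or one to each part, gives
\begin{align*}
 h(m+1)&=h(m)+\lfloor m/2\rfloor, & h(m+2)&=h(m)+m,\\
 \mb(m+1)&=\mb(m)+\tbinom{\lfloor m/2\rfloor}{2}, & \mb(m+2)&=\mb(m)+h(m).
\end{align*}
It follows that
\begin{align}
 \mb(m+4)-\mb(m)&=2h(m)+m,\label{eq:four}\\
 \mb(m+5)-\mb(m)&=2h(m+1)+m+1+\tbinom{\lfloor m/2\rfloor}{2}\le\tfrac52h(m)+2m+1,\label{eq:five}\\
 \mb(m+6)-\mb(m)&=3h(m)+3m+2.\label{eq:six}
\end{align}

For four-sets, the first lemma is the multigraph bound of~\cite[Lemma~2.1]{KeevashMubayi} in complementary form. General bounds of this kind are due to Bondy and Tuza~\cite{BondyTuza} and to F\"uredi and K\"undgen~\cite{FurediKundgen}.

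\begin{lemma}\label{lem:weight}
Let $X$ be a complete set of size four or five, or a six-set with $\me(X)\le2$. Then every $m$-set $U\subseteq V\setminus X$ satisfies $\omega(X,U)\ge\frac{|X|}{2}h(m)$.
\end{lemma}

\begin{proof}
Let $|X|=4$. We use induction on $m$, noting that $h(m)=0$ for $m\le2$. If $\omega(X,P)\ge1$ for all pairs $P\subseteq U$, then $\omega(X,U)\ge\binom m2\ge2h(m)$. Otherwise take a pair $P$ with $\omega(X,P)=0$. Applying~\eqref{eq:free} to the $m-2$ three-sets of $U$ containing $P$, we get
\[
 \omega(X,U)\ge2(m-2)+\omega(X,U\setminus P)\ge2(m-2)+2h(m-2)=2h(m).
\]

If $|X|=5$, summing this bound over the four-subsets of $X$ gives $4\omega(X,U)\ge10h(m)$.

If $|X|=6$, choose triples $A,A'\subseteq X$, possibly equal, such that all other triples of $X$ are edges. Match $A\cap A'$ with $X\setminus(A\cup A')$, and $A\setminus A'$ with $A'\setminus A$. This splits $X$ into three pairs, each meeting both $A$ and $A'$. Their complements in $X$ are complete four-sets that cover every vertex twice, so $2\omega(X,U)\ge6h(m)$.
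\end{proof}

The next lemma supplies all the local information that we need near a complete five-set.

\begin{lemma}\label{lem:local}
Let $Y$ be a six-set, let $u\in Y$ be such that $Y-u$ is complete, and let $v\notin Y$. Suppose that $u$ has degree at most one in $G=M(v,Y)$. Then $\me(Y)+e(G)\ge5$. If $H$ is $K_6^{(3)}$-free, then $\me(Y)+e(G)\ge6$.
\end{lemma}

\begin{proof}
Put $X=Y-u$, and let $D$ be the set of $x\in X$ with $xuv$ missing, so that $|D|\le1$. Superimpose $M(u,X)$ and $M(v,X)$ to form a multigraph $M$ with $k$ edges and degree function $d$. Then $\me(Y)+e(G)=k+|D|$. We assume that $k+|D|\le5$, and show that equality holds and that $H$ contains $K_6^{(3)}$.

For $x\in X$, condition~\eqref{eq:free} with $S=X-x$ and $T=\{x,u,v\}$ reads
\begin{equation}\label{eq:degree}
 d(x)+|D\setminus\{x\}|\ge2.
\end{equation}
If distinct vertices $x,y\in X\setminus D$ are nonadjacent in $M$, then $S=\{u,v,x,y\}$ is complete. With $T=X\setminus\{x,y\}$, condition~\eqref{eq:free} says that at least two edges of $M$ avoid both $x$ and $y$. Thus
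\begin{equation}\label{eq:pair}
 k\ge d(x)+d(y)+2.
\end{equation}

Since $k\le5$, some two vertices of $X$ are nonadjacent. If $D$ were empty, \eqref{eq:degree} and~\eqref{eq:pair} would give $k\ge6$. Hence $D=\{q\}$ and $k\le4$. By~\eqref{eq:degree}, $d(q)\ge2$ and all other degrees are positive. At most two edges of $M$ lie in $X-q$, so each of the four vertices of $X-q$ is nonadjacent to another of them. Now~\eqref{eq:pair} forces $k=4$ and $d(x)=1$ for all $x\ne q$, whence $d(q)=4$. So $Y+v$ has exactly five missing triples, and all of them contain $q$. Removing $q$ leaves a complete six-set.
\end{proof}

One configuration on seven vertices will need a further estimate.

\begin{lemma}\label{lem:seven}
Suppose that $H$ is $K_6^{(3)}$-free. Let $Z$ be a seven-set whose missing triples are exactly the four triples of a four-set $I\subseteq Z$. Then $e(M(z,Z))\ge6$ for every $z\notin Z$.
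\end{lemma}

\begin{proof}
Put $G=M(z,Z)$ and suppose that $e(G)\le5$. For distinct $x,u\in I$ we have $\me(Z-x)=1$, and $Z-x-u$ is complete. By Lemma~\ref{lem:local}, every $x\in I$ therefore has the following property:
\begin{equation}\label{eq:spread}
 \text{if $e(G-x)\le4$, then each vertex of $I-x$ has degree at least two in $G-x$.}
\end{equation}
The hypothesis of~\eqref{eq:spread} holds whenever $x$ is not isolated in $G$. It holds for at least one $x\in I$, because $e(G)\le3$ if all four vertices of $I$ are isolated. The conclusion for this $x$ shows that the other three are not isolated. Hence the conclusion holds for every $x\in I$.

Three vertices of degree at least two meet at least three edges. So $e(G-x)\ge3$, and thus $d_G(x)\le2$, for all $x\in I$. Each vertex of $I$ therefore has exactly two neighbours, and it keeps both when any other vertex of $I$ is removed. This means that $I$ spans no edge of $G$, and so $e(G)\ge8$, a contradiction.
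\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Without a complete five-set, the bound has no exceptional orders.

\begin{lemma}\label{lem:K5free}
If $H$ is $K_5^{(3)}$-free, then $\me(H)\ge\mb(n)$. If equality holds and $n\ge6$, then $H\cong B_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\le4$ we have $\mb(n)=0$, so let $n\ge5$ and assume that $\me(H)\le\mb(n)$. The number $24\mb(n)$ equals $n(n-2)(n-4)$ for even $n$ and $(n-1)(n-2)(n-3)$ for odd $n$. Hence $(n-3)\me(H)<\binom n4$. As each missing triple lies in $n-3$ four-sets, some four-set is complete.

Let $S$ be any complete four-set and put $m=n-4$. Since $H$ is $K_5^{(3)}$-free, $M(v,S)$ has an edge for every $v\notin S$. By~\eqref{eq:psi}, Lemma~\ref{lem:weight}, the induction hypothesis and~\eqref{eq:four},
\[
 \me(H)=\psi(S)+\me(H-S)\ge m+2h(m)+\mb(m)=\mb(n).
\]
This proves the bound. Under our assumption every estimate is tight, so for all complete four-sets $S$ and all $v\notin S$,
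\begin{equation}\label{eq:tight}
 e(M(v,S))=1\qquad\text{and}\qquad\omega(S,V\setminus S)=2h(m).
\end{equation}

Now let $n\ge6$ and fix $S$. Since $2h(m)<\binom m2$, some pair $P\subseteq V\setminus S$ has $\omega(S,P)=0$. By~\eqref{eq:tight}, the six-set $S\cup P$ has exactly two missing triples. They are disjoint, for removing a common vertex would leave a complete five-set. Thus $S\cup P$ induces $B_6$.

Choose a largest induced complete bipartite subgraph of $H$ whose parts $A$ and $B$ both have at least three vertices. Suppose that $v\notin A\cup B$, and put $G=M(v,A\cup B)$. A set with two vertices in each part is complete, so by~\eqref{eq:tight} it spans exactly one edge of $G$. Take any three-sets $A'\subseteq A$ and $B'\subseteq B$. Let $G$ have $p$ edges lying inside $A'$ or inside $B'$, and $q$ edges between them. Summing over the nine sets with two vertices in each of $A'$ and $B'$ gives $3p+4q=9$, which forces $q=0$.

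So $G$ has no edge between $A$ and $B$. Consequently, of any pair in $A$ and any pair in $B$, exactly one is an edge of $G$. The edge set of $G$ is therefore $\binom A2$ or $\binom B2$. We can then add $v$ to $A$ or to $B$, respectively, contrary to maximality. Hence $H$ is complete bipartite. It has $\frac12|A||B|(n-2)$ edges, and this equals $b(n)$ only when the parts are balanced.
\end{proof}

With a complete five-set, a single deletion gains more than we need.

\begin{lemma}\label{lem:gain}
Suppose that $n\ge8$ and that $H$ contains $K_5^{(3)}$. Then there is a set $W$ of five or six vertices such that, with $m=n-|W|$,
\[
 \psi(W)\ge\mb(n)-\mb(m)+m-1.
\]
\end{lemma}

\begin{proof}
Among the six-sets that contain a complete five-set, choose $Y$ with $\mu=\me(Y)$ as small as possible. Let $X=Y-u$ be complete. By minimality,
\begin{equation}\label{eq:minimal}
 e(M(v,X))=\me(X+v)\ge\mu\qquad\text{for every $v\notin X$.}
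\end{equation}
If $\mu\ge3$, take $W=X$. Then~\eqref{eq:psi} and Lemma~\ref{lem:weight} give $\psi(X)\ge3m+\frac52h(m)$, which suffices by~\eqref{eq:five}.

If $\mu\le2$, take $W=Y$, so that $m=n-6\ge2$. By~\eqref{eq:six}, we have to show that
\begin{equation}\label{eq:target}
 \psi(Y)\ge3h(m)+4m+1.
\end{equation}
Write $G_v=M(v,Y)$ for $v\notin Y$. By~\eqref{eq:psi} and Lemma~\ref{lem:weight}, inequality~\eqref{eq:target} holds whenever
\begin{equation}\label{eq:enough}
 \mu+\sum_{v\notin Y}e(G_v)\ge4m+1.
\end{equation}
Note also that $H$ is $K_6^{(3)}$-free unless $\mu=0$.

\smallskip\noindent\emph{Case $\mu=0$.} If $G_v$ has a vertex of degree at most one, then $e(G_v)\ge5$ by Lemma~\ref{lem:local}. Otherwise $e(G_v)\ge6$. Thus~\eqref{eq:enough} holds.

\smallskip\noindent\emph{Case $\mu=2$.} If $u$ has degree at most one in $G_v$, then $e(G_v)\ge4$ by Lemma~\ref{lem:local}. Otherwise $e(G_v)\ge2+e(M(v,X))\ge4$ by~\eqref{eq:minimal}. Again~\eqref{eq:enough} holds.

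\smallskip\noindent\emph{Case $\mu=1$.} Let $A$ be the missing triple of $Y$. We may assume that $e(G_v)\le3$ for some $v$, since otherwise~\eqref{eq:enough} holds. Removing any vertex of $A$ from $Y$ leaves a complete set, so by Lemma~\ref{lem:local} all three vertices of $A$ have degree at least two in $G_v$. The edges of $G_v$ are therefore the three pairs in $A$, and Lemma~\ref{lem:seven} applies to $Z=Y+v$ with $I=A+v$. Every triple with at least two vertices in $Z$ meets $Y$. Using Lemmas~\ref{lem:seven} and~\ref{lem:weight}, we obtain
\[
 \psi(Y)=\me(Z)+\sum_{z\notin Z}e(M(z,Z))+\omega(Y,V\setminus Z)\ge4+6(m-1)+3h(m-1).
\]
Finally, $3h(m)-3h(m-1)=3\lfloor(m-1)/2\rfloor\le2m-3$ for all $m\ge2$, and~\eqref{eq:target} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $B_n$, a complete four-set $S$ has two vertices in each part. Any three-set outside $S$ contains a pair from one part, and this pair forms missing triples with two vertices of $S$. So $B_n$ satisfies~\eqref{eq:free} and is $F^-_{4,3}$-free.

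We prove by induction on $n\ge8$ that $\me(H)\ge\mb(n)$, with equality only if $H\cong B_n$. If $H$ is $K_5^{(3)}$-free, this is Lemma~\ref{lem:K5free}. Otherwise take $W$ and $m$ from Lemma~\ref{lem:gain}, so that $2\le m<n$. We have
\[
 \me(H-W)\ge\mb(m)-(m-2).
\]
For $m\ge8$ this follows from the induction hypothesis. For $m=2,\dots,7$ the right-hand side is at most zero, because $\mb(m)=0,0,0,1,2,5$, respectively. Therefore
\[
 \me(H)=\psi(W)+\me(H-W)\ge\mb(n)+1,
\]
as required.
\end{proof}

\begin{remark}
The configuration in Lemma~\ref{lem:seven} satisfies~\eqref{eq:free} and has $31=b(7)+1$ edges. It is the extremal $3$-graph of order seven found in~\cite{Fang}, and it shows that the hypothesis $n\ge8$ is needed. For $n\ge14$ we have $m\ge n-6\ge8$ in the last proof, so the whole gain is kept: an $F^-_{4,3}$-free $3$-graph that contains $K_5^{(3)}$ then has at most $b(n)-(n-7)$ edges.
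\end{remark}

\section*{Declaration of AI use}

This paper was written by an AI system. None of its proofs relies on a computer calculation.

{\small
\begin{thebibliography}{99}

\bibitem{BellmannReiher} L. Bellmann and C. Reiher, \emph{Tur\'an's theorem for the Fano plane}, Combinatorica \textbf{39} (2019), 961--982.

\bibitem{BondyTuza} J. A. Bondy and Zs. Tuza, \emph{A weighted generalization of Tur\'an's theorem}, J. Graph Theory \textbf{25} (1997), 267--275.

\bibitem{deCaenFuredi} D. de Caen and Z. F\"uredi, \emph{The maximum size of $3$-uniform hypergraphs not containing a Fano plane}, J. Combin. Theory Ser. B \textbf{78} (2000), 274--276.

\bibitem{Fang} C. Fang, \emph{On the exact Tur\'an number of $F^-_{4,3}$}, arXiv:2609.29903 (2026).

\bibitem{FranklHuangRodl} P. Frankl, H. Huang and V. R\"odl, \emph{On local Tur\'an problems}, J. Combin. Theory Ser. A \textbf{177} (2021), 105329.

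\bibitem{FurediKundgen} Z. F\"uredi and A. K\"undgen, \emph{Tur\'an problems for integer-weighted graphs}, J. Graph Theory \textbf{40} (2002), 195--225.

\bibitem{FurediSimonovits} Z. F\"uredi and M. Simonovits, \emph{Triple systems not containing a Fano configuration}, Combin. Probab. Comput. \textbf{14} (2005), 467--484.

\bibitem{GoldwasserHansen} J. Goldwasser and R. Hansen, \emph{The exact Tur\'an number of $F(3,3)$ and all extremal configurations}, SIAM J. Discrete Math. \textbf{27} (2013), 910--917.

\bibitem{KeevashSurvey} P. Keevash, \emph{Hypergraph Tur\'an problems}, in: Surveys in Combinatorics 2011, Cambridge Univ. Press, 2011, 83--140.

\bibitem{KeevashMubayi} P. Keevash and D. Mubayi, \emph{The Tur\'an number of $F_{3,3}$}, Combin. Probab. Comput. \textbf{21} (2012), 451--456; arXiv:1102.2141.

\bibitem{KeevashSudakov} P. Keevash and B. Sudakov, \emph{The Tur\'an number of the Fano plane}, Combinatorica \textbf{25} (2005), 561--574.

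\bibitem{MubayiRodl} D. Mubayi and V. R\"odl, \emph{On the Tur\'an number of triple systems}, J. Combin. Theory Ser. A \textbf{100} (2002), 136--152.

\bibitem{Turan} P. Tur\'an, \emph{On an extremal problem in graph theory} (in Hungarian), Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\end{thebibliography}
}
\end{document}
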